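\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\vF}{\vec{F}}
\newcommand*{\vn}{\vec{n}}
\newcommand*{\Kt}{K^{(r)}_{t,\dots,t}}

\title{A short proof of the Zarankiewicz dichotomy for axis-parallel boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $r$ families of $n$ axis-parallel boxes in $\R^d$, each family with
prescribed directions, whose intersection hypergraph contains no $\Kt$. Chao,
Dong, Liu, Shu and Wang proved that the largest possible number of hyperedges is
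either $\Theta_r(tn^{r-1})$ or
$\Omega\bigl(tn^{r-1}\frac{\log n}{\log\log n}\bigr)$, according to a condition on
the directions called $2$-coherence.

We give a short, self-contained proof of their theorem. The main step of the upper
bound is one double count, carried out for all $r$ at once. It needs no biclique
covers, no recursion on $n$, and no planar incidence theorem, and it yields the
explicit bound $12r^2tn^{r-1}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

How many edges can a $K_{t,t}$-free bipartite graph with $n$ vertices on each side
have? This question goes back to Zarankiewicz~\cite{Zar}, and K\H{o}v\'ari, S\'os
and Tur\'an~\cite{KST} gave the bound $O_t(n^{2-1/t})$. Erd\H{o}s~\cite{Erd}
extended their bound to $r$-partite $r$-uniform hypergraphs that avoid $\Kt$, the
complete such hypergraph with parts of size $t$. For hypergraphs defined by boxes,
far smaller bounds hold.

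\paragraph{Zarankiewicz problems on axis-parallel boxes.}
We use the setting of~\cite{CDLSW}. Write $[d]=\{1,\dots,d\}$. A \emph{box} in
$\R^d$ is a product $b=\prod_{h\in[d]}[\alpha_h(b),\beta_h(b)]$ with
$\alpha_h(b)\le\beta_h(b)$, and its \emph{direction set} is
$\{h:\alpha_h(b)<\beta_h(b)\}$. An \emph{$r$-direction-vector} is a tuple
$\vF=(F_1,\dots,F_r)$ of subsets of $[d]$. An \emph{$\vF$-family}
$(\cB_1,\dots,\cB_r)$ consists of finite multisets of boxes, where the members of
$\cB_j$ have direction set $F_j$. Its \emph{intersection hypergraph} has parts
$\cB_1,\dots,\cB_r$, and its hyperedges are the tuples in
$\cB_1\times\dots\times\cB_r$ whose boxes have a common point.

For $\vn=(n_1,\dots,n_r)$, let $z_d^{\vF}(\vn;t)$ be the largest number of
hyperedges in a $\Kt$-free intersection hypergraph of an $\vF$-family with
$|\cB_j|=n_j$ for all $j$. We write $z_d^{\vF}(n;t)$ when every $n_j$ equals $n$.
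Finally, $\vF$ is \emph{$2$-coherent} if some $r-1$ of the sets $F_1,\dots,F_r$
have at least two elements in common.

Points against $d$-dimensional boxes were studied by Chazelle~\cite{Cha}, by Basit,
Chernikov, Starchenko, Tao and Tran~\cite{BCSTT}, and by Chan and
Har-Peled~\cite{CH}. Chan, Keller and Smorodinsky~\cite{CKS} treated $r$ families
of $d$-dimensional boxes. Logarithmic factors occur in both problems once $d\ge2$.
Chao, Dong, Liu, Shu and Wang~\cite{CDLSW} determined exactly which
direction-vectors produce such a factor. Our purpose is to reprove their result,
which we state with explicit constants in its first part.

\begin{theorem}[cf.~{\cite[Theorem 1.1]{CDLSW}}]\label{thm:main}
Let $d\ge1$ and $r,t\ge2$, and let $\vF$ be an $r$-direction-vector in $\R^d$.
\begin{enumerate}
\item[(i)] If $\vF$ is not $2$-coherent and $n\ge t$, then
$(t-1)n^{r-1}\le z_d^{\vF}(n;t)\le 12r^2tn^{r-1}$.
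\item[(ii)] If $\vF$ is $2$-coherent and $n\ge t^2$, then
$z_d^{\vF}(n;t)=\Omega\bigl(tn^{r-1}\frac{\log n}{\log\log n}\bigr)$, with an
absolute implied constant.
\end{enumerate}
\end{theorem}

The range of $n$ is left implicit in~\cite{CDLSW}. The lower bounds require $n$ to
be large in terms of $t$, since $z_d^{\vF}(n;t)\le n^r$. We prove the upper bound
for all part sizes, and Theorem~\ref{thm:lower} gives a form of (ii) for all
$n\ge t$.

The difficulty lies in the upper bound. The proof in~\cite{CDLSW} starts from the
linear bound for horizontal and vertical segments in the plane. It cuts along
diagonal planes to handle configurations in which $r-1$ of the families intersect
completely. A double induction using the biclique covers of~\cite{CKS} removes
that assumption, a perturbation deals with boxes in a common hyperplane, and the
case $d=1$ has a separate proof. We replace all of these steps by one count.
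Starting at a hyperedge, take the next $2t$ boxes from each family that can be
substituted into it. Either half of each list can be kept to form a $\Kt$, or more
than $t$ of these boxes end too early. A sweep shows that boxes cannot end too
early very often.

\paragraph{Related work.}
The linear bound for segments has several earlier proofs: by separators (Fox and
Pach~\cite{FP}), by a charging scheme (Chalermsook, Orgo and Zarsav~\cite{COZ}; see
also~\cite{CKS}), and by passing to $C_4$-free subgraphs (Hunter, Milojevi\'c,
Sudakov and Tomon~\cite{HMST}). For $r=2$, our count is closest in spirit
to~\cite{COZ} and to the work of Keller and Smorodinsky~\cite{KS}, who count tuples
of horizontal segments that are consecutive along a vertical line.

Our sweep lemma is known: it is a weak form of the edge bound for bar
$k$-visibility graphs of Dean, Evans, Gethner, Laison, Safari and
Trotter~\cite{DEGLST}. Visibility graphs were applied to extremal problems for
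$0$--$1$ matrices by Fulek~\cite{Ful} and by Geneson and Shen~\cite{GS}. The lower
bound construction is also known, and the elementary case division in
Section~\ref{sec:general} follows~\cite{CDLSW}. We include proofs of all three, so
that no outside result is used. The new part is the proof of
Proposition~\ref{prop:interval}, together with the remark that this proposition
also covers $d=1$.

\paragraph{Paper organization.}
Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:overview} sets
up the upper bound, and Section~\ref{sec:upper} proves it.
Section~\ref{sec:remarks} has some closing comments.

\section{The lower bound constructions}\label{sec:lower}

The following statement implies Theorem~\ref{thm:main}(ii).

\begin{theorem}\label{thm:lower}
Let $\vF$ be a $2$-coherent $r$-direction-vector in $\R^d$, let $t\ge2$, and let
$q$ be a positive integer with $(t-1)q^q\le n$. Then
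$z_d^{\vF}(n;t)\ge\frac12(t-1)q\,n^{r-1}$.
\end{theorem}

Indeed, if $n\ge t^2$, then the largest admissible $q$ satisfies
$(q+1)^{q+1}>\sqrt n$, and so $q=\Omega(\log n/\log\log n)$. The same reasoning
applies whenever $t\le n^{1-\varepsilon}$, with a constant depending on
$\varepsilon$.

We will use the fact that boxes $b_1,\dots,b_r$ have a common point if and only if
\begin{equation}\label{eq:meet}
\alpha_h(b_j)\le\beta_h(b_i)\qquad\text{for all $h\in[d]$ and all distinct $i,j\in[r]$}.
\end{equation}

\begin{observation}\label{obs:stretch}
Suppose that, for each $j$, the boxes of $\cB_j$ have integer corners and direction
sets contained in $F_j$. Then some $\vF$-family has the same intersection
hypergraph as $(\cB_1,\dots,\cB_r)$.
\end{observation}

\begin{proof}
Increase $\beta_h(b)$ by $\frac12$ for all $b\in\cB_j$ and $h\in F_j$. By
integrality, no inequality in~\eqref{eq:meet} changes its truth value.
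\end{proof}

This already gives the lower bound in Theorem~\ref{thm:main}(i). Let
$\cB_1,\dots,\cB_{r-1}$ each consist of $n$ copies of the origin, and let $\cB_r$
consist of $t-1$ copies of the origin and $n-t+1$ copies of another integer point.

For Theorem~\ref{thm:lower} we use the classical digit-reversal configuration; for
bounds of this kind see Chazelle~\cite{Cha}, and also~\cite{BCSTT,CH}.

\begin{lemma}\label{lem:planar}
For all positive integers $m,q$, there are $mq^q$ integer points and $mq^q$ boxes
with integer corners in $\R^2$ whose incidence graph is $K_{2,2}$-free and has
$mq^{q+1}$ edges.
\end{lemma}

\begin{proof}
Consider the words $w=w_0w_1\cdots w_q$ in $[m]\times[q]^q$. Let $X(w)$ and $Y(w)$
be the ranks of $w$ in the lexicographic orders that read words from the left and
from the right, respectively. Represent $w$ by the point $(X(w),Y(w))$.

A \emph{line} is a set of $q$ words obtained by varying one letter $w_i$, with
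$i\in[q]$, and fixing the rest. There are $mq^q$ lines, and two words lie on at
most one common line. A line is specified by a prefix $w_0\cdots w_{i-1}$ and a
possibly empty suffix $w_{i+1}\cdots w_q$. Having this prefix is equivalent to
$X(w)$ lying in a certain interval, and having this suffix is equivalent to $Y(w)$
lying in a certain interval. The product of the two intervals is a box containing
exactly the points that represent the words on the line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We lift the planar configuration as in~\cite{CDLSW}. After relabelling,
$\{1,2\}\subseteq F_2\cap\dots\cap F_r$. Put $m=\lfloor n/((t-1)q^q)\rfloor\ge1$,
so that $n/2\le(t-1)mq^q\le n$. Place the configuration of Lemma~\ref{lem:planar}
in the plane of the first two axes, inside a square $Q$ of that plane with integer
corners.

Put $t-1$ copies of each point into $\cB_1$ and $t-1$ copies of each box into
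$\cB_2$. Bring both families up to size $n$ by adding integer points outside $Q$,
all different; these lie in no hyperedge. For $j\ge3$, let $\cB_j$ consist of $n$
copies of $Q$. A copy of $\Kt$ would involve two different points and two different
boxes of the configuration, which Lemma~\ref{lem:planar} rules out. The number of
hyperedges is
\[
(t-1)^2mq^{q+1}n^{r-2}\ge\tfrac12(t-1)q\,n^{r-1},
\]
and Observation~\ref{obs:stretch} completes the proof.
\end{proof}

\section{The upper bound---overview of ideas}\label{sec:overview}

For $\vn=(n_1,\dots,n_r)$, put
\[
\sigma(\vn)=\sum_{j=1}^r\ \prod_{\ell\ne j}n_\ell .
\]
Since $\sigma(n,\dots,n)=rn^{r-1}$, the upper bound in Theorem~\ref{thm:main} is a
special case of the next theorem. With an unspecified constant $\Lambda_r$ in place
of $12r$, this is~\cite[Theorem 3.1]{CDLSW}.

\begin{theorem}\label{thm:upper}
Let $r,t\ge2$, and let $\vF$ be an $r$-direction-vector in $\R^d$ that is not
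$2$-coherent. Then $z_d^{\vF}(\vn;t)\le12rt\,\sigma(\vn)$ for every $\vn$.
\end{theorem}

\paragraph{Interval systems.}
Let $V_1,\dots,V_r$ be finite linearly ordered sets. Suppose that for all $i\ne j$,
each $a\in V_i$ is assigned an interval $I_j(a)$ of $V_j$, that is, a possibly
empty set of consecutive elements. We call the $r$-partite hypergraph
\begin{equation}\label{eq:system}
E=\bigl\{x\in V_1\times\dots\times V_r:\ x_j\in I_j(x_i)\text{ for all }i\ne j\bigr\}
\end{equation}
an \emph{interval system}. This is a combinatorial version of the canonical
families of~\cite{CDLSW}. For $r=2$, think of $V_1$ as horizontal segments ordered
from bottom to top, and of $V_2$ as vertical segments ordered from left to right.
Then $I_2(a)$ consists of the vertical segments whose lines meet $a$.

\paragraph{The count.}
Apart from $O(t\sigma(\vn))$ exceptions, a hyperedge $x$ is followed by $2t$
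further hyperedges in each of the $r$ directions. These supply lists
$N_i(x)\subseteq V_i$. A \emph{defect} is an element of $N_i(x)$ whose interval in
$V_j$ ends before $N_j(x)$ does. If $\Kt$ is forbidden, then $x$ has more than $t$
defects. On the other hand, a defect involves only two directions, so defects can
be counted with the other $r-2$ entries of $x$ held fixed. This is why general $r$
is no harder than $r=2$. There turn out to be $O(rt^2\sigma(\vn))$ defects in all,
and dividing by $t$ gives the bound.

\paragraph{The reduction.}
If two families are both flat in some coordinate, we slice and discard that
coordinate. When no such coordinate remains, the failure of $2$-coherence makes the
intersection hypergraph an interval system.

\section{The upper bound---proof in detail}\label{sec:upper}

\subsection{The case of interval systems}\label{sec:interval}

\begin{proposition}\label{prop:interval}
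Let $r,t\ge2$. A $\Kt$-free interval system with parts of sizes $n_1,\dots,n_r$ has
at most $(12r-10)\,t\,\sigma(\vn)$ hyperedges.
\end{proposition}

We first prove the sweep lemma (cf.~\cite{DEGLST}). Two distinct elements are
\emph{$k$-close} in a finite linearly ordered set $S$ if both belong to $S$ and
their ranks in $S$ differ by at most $k$.

\begin{lemma}\label{lem:sweep}
Let $U_1,\dots,U_m$ be subsets of a finite linearly ordered set $U$ such that
$\{c:u\in U_c\}$ is an interval of $[m]$ for each $u\in U$. Then at most $3k|U|$
unordered pairs are $k$-close in at least one $U_c$.
\end{lemma}

\begin{proof}
Start with the empty set and pass through $U_1,\dots,U_m$ in turn, inserting or
deleting one element at a time. By the hypothesis, this can be done with each
element inserted at most once and deleted at most once. An insertion creates at
most $2k$ new $k$-close pairs, since each of them contains the inserted element. A
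deletion creates at most $k$, since each new pair straddled the deleted element and
had rank difference exactly $k+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interval}]
Let $E$ be as in~\eqref{eq:system}, and put $k=2t$. Write $x[i\to a]$ for the tuple
$x$ with its $i$-th entry replaced by $a$. A \emph{successor} of $x\in E$ in
direction $i$ is an element $a\in V_i$ with $a>x_i$ and $x[i\to a]\in E$. Call $x$
\emph{inner} if it has at least $k$ successors in every direction, and in that case
let $N_i(x)$ be the set of its first $k$ successors in direction $i$.

Among the hyperedges that agree outside a given position $j$, only the last $k$ can
have fewer than $k$ successors in direction $j$. Hence at most $k\sigma(\vn)$
hyperedges are not inner.

A \emph{defect} is a quadruple $(x,i,j,a)$ such that
\[
x\text{ is inner},\qquad i\ne j,\qquad a\in N_i(x),\qquad N_j(x)\not\subseteq I_j(a).
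\]

\begin{claim}\label{cl:many}
Every inner hyperedge $x$ occurs in more than $t$ defects.
\end{claim}

\begin{proof}
Suppose not. For each $i$, let $A_i$ be the set of $a\in N_i(x)$ that occur in no
defect $(x,i,j,a)$. Then $|A_i|\ge k-t=t$. For $i\ne j$ and $a\in A_i$ we have
$A_j\subseteq N_j(x)\subseteq I_j(a)$. By~\eqref{eq:system},
$A_1\times\dots\times A_r\subseteq E$, so $E$ contains $\Kt$, a contradiction.
\end{proof}

\begin{claim}\label{cl:few}
For fixed $i\ne j$, there are at most $3k^2\prod_{\ell\ne j}n_\ell$ defects
$(x,i,j,a)$.
\end{claim}

\begin{proof}
Fix the entries $x_\ell$ with $\ell\notin\{i,j\}$. It suffices to show that there
are then at most $3kn_i$ choices for the pair $(x_i,a)$, and after that at most $k$
choices for $x_j$.

\smallskip
\noindent\emph{Choosing $(x_i,a)$.} Define
\begin{align*}
U&=\{u\in V_i:\ u\in I_i(x_\ell)\text{ and }x_\ell\in I_\ell(u)
\text{ for all }\ell\notin\{i,j\}\},\\
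U_c&=\{u\in U:\ c\in I_j(u)\}\qquad(c\in V_j).
\end{align*}
These sets depend only on the fixed entries. They satisfy the hypothesis of
Lemma~\ref{lem:sweep}, because each $I_j(u)$ is an interval. Let $(x,i,j,a)$ be a
defect with the fixed entries. By~\eqref{eq:system},
\[
x[i\to u]\in E\iff u\in U_{x_j}\cap I_i(x_j).
\]
Since $I_i(x_j)$ is an interval containing $x_i$, the set $N_i(x)$ consists of the
$k$ elements that immediately follow $x_i$ in $U_{x_j}$. Thus $x_i<a$, and these
two elements are $k$-close in $U_{x_j}$. Lemma~\ref{lem:sweep} leaves at most
$3kn_i$ choices for $(x_i,a)$.

\smallskip
\noindent\emph{Choosing $x_j$.} Now fix $x_i$ and $a$ as well. The set
\[
C=\{c\in I_j(a):\ x[j\to c]\in E\}
\]
does not depend on $x_j$. It contains $x_j$, because both $x$ and $x[i\to a]$ are
hyperedges. By the definition of a defect, some $c^*\in N_j(x)$ lies outside
$I_j(a)$. As $c^*>x_j$ and $I_j(a)$ is an interval containing $x_j$, the element
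$c^*$ exceeds all of $I_j(a)$. So every element of $C$ larger than $x_j$ is a
successor of $x$ in direction $j$ that precedes $c^*$, and there are fewer than $k$
of these. Hence $x_j$ is one of the last $k$ elements of $C$.
\end{proof}

Summing Claim~\ref{cl:few} over all $i\ne j$ gives at most $3k^2(r-1)\sigma(\vn)$
defects. By Claim~\ref{cl:many},
\[
|E|\le k\sigma(\vn)+\frac{3k^2(r-1)\sigma(\vn)}{t}=(12r-10)\,t\,\sigma(\vn).\qedhere
\]
\end{proof}

\subsection{From interval systems to the general case}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\cH$ be the intersection hypergraph of an $\vF$-family $(\cB_1,\dots,\cB_r)$
with $|\cB_j|=n_j$, and suppose that $\cH$ is $\Kt$-free. We use induction on $d$,
allowing empty families. We also allow $d=0$, where every box is the single point
of $\R^0$; this base case falls under Case~2.

\medskip
\noindent\textbf{Case 1: some coordinate is missing from two of the sets $F_j$.}
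Say $d\notin F_1\cup F_2$. Let $S=\{\alpha_d(b):b\in\cB_1\}$. For $s\in S$,
intersect the boxes with the hyperplane on which the last coordinate equals $s$,
and discard those that miss it. This gives an
$(F_1\setminus\{d\},\dots,F_r\setminus\{d\})$-family in $\R^{d-1}$, with sizes
$\vn(s)=(n_1(s),\dots,n_r(s))$, say. The new direction-vector is again not
$2$-coherent. The new intersection hypergraphs are subhypergraphs of $\cH$, and
every hyperedge of $\cH$ lies in one of them.

Each box of $\cB_1\cup\cB_2$ meets at most one of the hyperplanes, so
$\sum_s n_1(s)\le n_1$ and $\sum_s n_2(s)\le n_2$. Every product
$\prod_{\ell\ne j}n_\ell(s)$ has $n_1(s)$ or $n_2(s)$ as a factor. Bounding its
other factors by $n_\ell(s)\le n_\ell$ and summing over $s$ and $j$, we get
$\sum_s\sigma(\vn(s))\le\sigma(\vn)$. The induction hypothesis now gives
$e(\cH)\le12rt\,\sigma(\vn)$.

\medskip
\noindent\textbf{Case 2: each coordinate is missing from at most one of the sets $F_j$.}
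By Proposition~\ref{prop:interval}, it is enough to show that $\cH$ is an interval
system. Put $D_j=\bigcap_{\ell\ne j}F_\ell$. Every coordinate lies in some $D_j$,
and $|D_j|\le1$ because $\vF$ is not $2$-coherent. In the orders below, ties are
broken arbitrarily.
\begin{itemize}
\item Suppose that some coordinate belongs to every $F_j$. It is then the only
element of each $D_j$, so $d=1$. Order each $\cB_j$ by left endpoints, and let
$I_j(a)$ be the initial segment $\{c\in\cB_j:\alpha_1(c)\le\beta_1(a)\}$. The
condition in~\eqref{eq:system} is now exactly~\eqref{eq:meet}.

\item Otherwise, each coordinate is missing from exactly one $F_j$, and it lies in
the corresponding $D_j$. Different coordinates therefore correspond to different
indices $j$. So $d\le r$, and after renumbering the families, $j\notin F_j$ for all
$j\in[d]$. For $j\le d$, order $\cB_j$ by $\alpha_j$ and put
\[
I_j(a)=\{c\in\cB_j:\ \alpha_j(a)\le\alpha_j(c)\le\beta_j(a)\}.
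\]
For $j>d$, order $\cB_j$ arbitrarily and put $I_j(a)=\cB_j$. Let
$x\in\cB_1\times\dots\times\cB_r$ and $j\le d$. The box $x_j$ projects to a single
point of the $j$-th axis, so the projections of $x_1,\dots,x_r$ to that axis meet
if and only if $x_j\in I_j(x_i)$ for all $i\ne j$. Hence~\eqref{eq:system}
describes $\cH$.\qedhere
\end{itemize}
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For $r=2$, Proposition~\ref{prop:interval} shows that a $K_{t,t}$-free intersection
graph of $m$ horizontal and $n$ vertical segments has at most $14t(m+n)$ edges. For
$t\ge3$ this is below the bound $27(t-1)(m+n)$ of~\cite{COZ,CKS}.

Our argument needs each family to carry a single linear order, and this is what
fails when $\vF$ is $2$-coherent. It does not address the problem, raised
in~\cite{CDLSW}, of finding the exact order of $z_d^{\vF}(n;t)$ in that case.

In the other case, the constant produced by the recursion in~\cite{CDLSW} is at
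least exponential in $r^2$, while Theorem~\ref{thm:main}(i) has $12r^2$. The
quadratic factor comes from treating each ordered pair of directions separately.

\begin{question}
Is $z_d^{\vF}(n;t)=O(rtn^{r-1})$, with an absolute constant, whenever $\vF$ is not
$2$-coherent?
\end{question}

\end{document}
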